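\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\JG}{\mathcal{J}}
\newcommand{\Gkn}{Gr(k,n)}
\newcommand{\al}{\operatorname{al}}

\begin{document}

\title[Smooth positroid varieties via double exchanges]{A short proof of the smoothness criteria for positroid varieties via double exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positroid varieties are subvarieties of the Grassmannian indexed by positroids, or equivalently by decorated permutations. Billey and Weaver characterized the smooth ones in terms of Johnson graphs, crossed alignments, spirographs, and uniform matroids. We give a short proof of their full theorem. At a smooth torus-fixed point, any two disjoint basis exchanges can be performed together, and two applications of this fact replace the long part of the original argument. The same proof shows that every smooth irreducible torus-stable closed subvariety of a Grassmannian is a product of Grassmannians.
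\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{positroid} is the matroid of a real $k\times n$ matrix of rank $k$ with no negative maximal minor. Postnikov \cite{Po} used these matroids to index the cells of the totally nonnegative Grassmannian. The Zariski closures of the cells in the complex Grassmannian $\Gkn$ are the \emph{positroid varieties} of Knutson, Lam, and Speyer \cite{KLS}. Such a variety $\Pi$ can be specified by any one of
\begin{enumerate}
\item[(i)] a positroid $\M$ of rank $k$ on $[n]=\{1,\dots,n\}$, viewed as its set of bases,
\item[(ii)] a \emph{decorated permutation} $w$, that is, a permutation of $[n]$ with each fixed point marked clockwise or counterclockwise,
\item[(iii)] a \emph{Grassmann interval} $[u,v]$ in the Bruhat order on $S_n$.
\end{enumerate}
The translations between them are recalled in Section~\ref{sec:background}.

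To draw the \emph{chord diagram} $D(w)$, put $1,\dots,n$ clockwise on a circle and represent each arc $i\mapsto w(i)$ by a closed line segment. A fixed point gives a single point, called a \emph{loop}. Two arcs \emph{cross} if they meet. As in \cite{BW}, a common endpoint counts, and a loop crosses nothing. Two disjoint arcs $p\mapsto w(p)$ and $s\mapsto w(s)$ form an \emph{alignment} if $p,w(p),w(s),s$ occur in clockwise order. Here the first arc may be a loop only if it is counterclockwise, and the second only if it is clockwise. An alignment is \emph{crossed} if some third arc crosses both of its arcs. We write $\al(w)$ for the number of alignments.

The \emph{Johnson graph} $\JG(\M)$ has vertex set $\M$, with $I$ adjacent to $J$ when $|I\cap J|=k-1$.

\begin{Ex}\label{ex:cone}
The positroid of $w=3142$ is $\M=\{12,13,14,23,24\}$. The only alignment consists of $3\mapsto4$ and $2\mapsto1$, and $1\mapsto 3$ crosses it. The variety $\Pi$ is a three-dimensional quadric cone in $Gr(2,4)$. Its singular point corresponds to the vertex $12$ of $\JG(\M)$, which has degree $4$. The other vertices have degree $3$.
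\end{Ex}

\begin{Def}\label{def:spiro}
Let $B=\{b_1<\dots<b_m\}\subseteq[n]$ and $0<h<m$. We say $w$ \emph{rotates $B$ by $h$} if $w(b_i)=b_{i+h}$ for all $i$, with indices modulo $m$. For a fixed point $b$, we say $w$ rotates $\{b\}$ by $1$ if $b$ is clockwise and by $0$ if it is counterclockwise. The arcs on a rotated set form a \emph{spirograph}. The diagram $D(w)$ is a \emph{disjoint union of spirographs} if $w$ rotates every block of some noncrossing partition of $[n]$.
\end{Def}

Our purpose is to give a short proof of the following theorem.

\begin{Th}[{Billey--Weaver \cite[Thm.~1.7]{BW}}]\label{thm:main}
Let $\Pi\subseteq\Gkn$ be the positroid variety with positroid $\M$, decorated permutation $w$, and Grassmann interval $[u,v]$. Write $y[k]=\{y(1),\dots,y(k)\}$. Then $\M=\{y[k]:y\in[u,v]\}$, and the following conditions are equivalent.
\begin{enumerate}
\item $\Pi$ is smooth.
\item For each $y\in[u,v]$, exactly $\ell(v)-\ell(u)$ sets $I\in\M$ satisfy $|I\cap y[k]|=k-1$.
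\item For each $J\in\M$, exactly $k(n-k)-\al(w)$ sets $I\in\M$ satisfy $|I\cap J|=k-1$.
\item $\JG(\M)$ is regular of degree $\ell(v)-\ell(u)$.
\item No alignment of $w$ is crossed.
\item $D(w)$ is a disjoint union of spirographs.
\item $\M$ is a direct sum of uniform matroids.
\end{enumerate}
\end{Th}

The difficulty lies in passing from (1)--(4) to (5)--(7). Billey and Weaver do this by proving $(1)\Rightarrow(5)$. They move a crossed alignment into a standard position by symmetries of the diagram, determine all exchanges at one particular basis, and construct an algorithm taking forbidden exchanges to alignments. Case analyses then show that this map is well defined, injective, and not surjective \cite[Sects.~5 and~8]{BW}. We prove $(1)\Rightarrow(7)$ instead, as a case of a statement that involves neither permutations nor positivity. Let $T$ be the group of invertible diagonal $n\times n$ matrices.

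\begin{Th}\label{thm:product}
Let $X\subseteq\Gkn$ be a smooth irreducible $T$-stable closed subvariety. Then there are a partition $[n]=B_1\sqcup\dots\sqcup B_q$ and integers $k_1,\dots,k_q$ such that $X$ equals
\begin{equation}\label{eq:P}
P=\{V_1\oplus\dots\oplus V_q \;:\; V_i\in Gr(k_i,\C^{B_i})\}.
\end{equation}
\end{Th}

The proof starts from the fact that $X$ meets each standard affine chart in a cone. Smoothness forces this cone to be a coordinate subspace, so disjoint basis exchanges can be combined. Combining exchanges at a basis, and then again at an adjacent basis, produces the blocks $B_i$. Besides the algorithm and the symmetries, this approach dispenses with the Jacobian computations and the reduction to connected positroids in \cite[Sects.~4 and~6]{BW}. It also does not need the theorem that Pl\"ucker coordinates generate the ideal of $\Pi$.

Two other cases of Theorem~\ref{thm:product} are known. Billey and Coskun \cite{BC} treated Richardson varieties in $\Gkn$, and Noji and Ogiwara \cite{NO} treated torus orbit closures by way of simple matroid polytopes. Fluegemann \cite{Fl} decides whether a positroid variety is smooth at a given fixed point using affine pipe dreams, and his work also exploits the standard dilation action on the charts. The idea of comparing adjacent fixed points appears, in a much more general setting, in the work of Peterson and of Carrell and Kuttler \cite{CK}. Our proof does not rely on the results of these papers or of \cite{BW}.

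Section~\ref{sec:background} states the two foundational theorems on positroids that we quote. Section~\ref{sec:charts} proves the description of $\M$ and the equivalence of (1)--(4). Section~\ref{sec:exchange} contains the new step and proves Theorem~\ref{thm:product} and $(1)\Leftrightarrow(7)$. Section~\ref{sec:spiro} proves $(5)\Leftrightarrow(6)\Leftrightarrow(7)$, following earlier ideas that are credited there. Section~\ref{sec:future} poses two questions.

\section{Background}\label{sec:background}

\subsection{Combinatorial objects}

We write $J-a+b$ for $(J\setminus\{a\})\cup\{b\}$, and $Sab$ for $S\cup\{a,b\}$. A partition of $[n]$ is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. A \emph{direct sum of uniform matroids} is a matroid of the form
\begin{equation}\label{eq:U}
\U=\{I\subseteq[n]\;:\;|I\cap B_i|=k_i\text{ for all }i\},
\end{equation}
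where $[n]=B_1\sqcup\dots\sqcup B_q$ and $0\le k_i\le|B_i|$. A block with $k_i\in\{0,|B_i|\}$ can be split into singletons without changing $\U$. So we can always arrange that
\begin{equation}\label{eq:normal}
|B_i|=1\quad\text{or}\quad 0<k_i<|B_i|\qquad\text{for each }i.
\end{equation}

\subsection{Grassmannians and their charts}

Points of $\Gkn$ are row spans of $k\times n$ matrices of rank $k$, and the Pl\"ucker coordinate $\Delta_J$ is the minor in the column set $J$. The $T$-fixed points are the spaces $A_J=\operatorname{span}\{e_a:a\in J\}$. A point of the chart $U_J=\{\Delta_J\ne0\}$ has a unique basis of the form
\[
e_a+\sum_{b\notin J}x_{ab}\,e_b\qquad(a\in J).
\]
This makes $U_J$ a vector space with origin $A_J$ and coordinates
\begin{equation}\label{eq:coords}
x_{ab}=\pm\,\Delta_{J-a+b}/\Delta_J\qquad(a\in J,\ b\notin J).
\end{equation}
The element $\operatorname{diag}(t_1,\dots,t_n)$ of $T$ multiplies $x_{ab}$ by $t_b/t_a$.

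For a subvariety $X\subseteq\Gkn$, put
\[
\M(X)=\{J\;:\;\Delta_J\text{ does not vanish identically on }X\}.
\]
The variety $P$ in \eqref{eq:P} is closed and irreducible. Its points are represented by block matrices, so $\M(P)=\U$, and for $J\in\U$,
\begin{equation}\label{eq:Pchart}
P\cap U_J=\{x\in U_J\;:\;x_{ab}=0\text{ whenever $a$ and $b$ lie in different blocks}\}.
\end{equation}

\subsection{Positroids and Positroid Varieties}

For $r\in[n]$, let $<_r$ be the order $r,r+1,\dots,n,1,\dots,r-1$. Given a decorated permutation $w$, let $I_r$ consist of its clockwise fixed points and all $i$ with $i<_r w^{-1}(i)$. With indices modulo $n$, we have $I_{r+1}=I_r$ if $w(r)=r$. Otherwise $I_{r+1}$ arises from $I_r$ by replacing $r$ with $w(r)$.

\begin{Th}[{\cite[Sects.~16--17]{Po}, see also \cite{Oh}}]\label{thm:post}
There is a bijection between positroids $\M$ on $[n]$ and decorated permutations $w$ of $[n]$ under which, for every $r$, the set $I_r$ is the lexicographically first basis of $\M$ in the order $<_r$.
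\end{Th}

Let $k=|I_1|$. The Grassmann interval $[u,v]$ of $w$ is defined as follows: $v$ is the permutation with $v[k]=w^{-1}(I_1)$ that increases on $[k]$ and on $[n]\setminus[k]$, and $u=wv$. Let $X_u^v$ be the Richardson variety of this interval in the complete flag variety. It is projective and $T$-stable, and its $T$-fixed points are the coordinate flags of the permutations $y\in[u,v]$. The $T$-equivariant projection $\pi_k$ to $\Gkn$ sends the flag of $y$ to $A_{y[k]}$. We write $\ell$ for the number of inversions.

\begin{Th}[{\cite[Sect.~5]{KLS}, \cite{Po}}]\label{thm:kls}
The positroid variety of $\M$, $w$, and $[u,v]$ is the set
\[
\Pi=\pi_k(X_u^v)=\{V\in\Gkn\;:\;\Delta_I(V)=0\text{ for all }I\notin\M\}.
\]
It is irreducible, and $\dim\Pi=\ell(v)-\ell(u)=k(n-k)-\al(w)$.
\end{Th}

In particular, $\Pi$ is closed and $T$-stable, $A_J\in\Pi$ if and only if $J\in\M$, and $\M(\Pi)=\M$.

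\section{Smoothness at $T$-fixed Points}\label{sec:charts}

In this section and the next, $X\subseteq\Gkn$ is an irreducible $T$-stable closed subvariety.

\begin{Def}
Let $J\in\M(X)$. An \emph{exchange pair} for $J$ is a pair $(a,b)$ with $a\in J$, $b\notin J$, and $J-a+b\in\M(X)$. Let $L_J\subseteq U_J$ be the coordinate subspace on which $x_{ab}=0$ for every $(a,b)$ that is not an exchange pair.
\end{Def}

For positroid varieties, the equivalence of (a) and (b) below is due to Billey and Weaver \cite[Sect.~4]{BW}.

\begin{Lemma}\label{lem:chart}
Let $J\in\M(X)$. Then $A_J\in X\cap U_J\subseteq L_J$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is smooth at $A_J$.
\item[(b)] $J$ has exactly $\dim X$ exchange pairs.
\item[(c)] $X\cap U_J=L_J$.
\end{enumerate}
Moreover, $X$ is smooth if and only if these conditions hold for every $J\in\M(X)$.
\end{Lemma}

\begin{proof}
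The set $Y=X\cap U_J$ is nonempty, so it is an irreducible closed subvariety of $U_J$ of dimension $\dim X$. By \eqref{eq:coords}, $x_{ab}$ vanishes on $Y$ exactly when $(a,b)$ is not an exchange pair. Hence $Y\subseteq L_J$, and comparing dimensions gives (b)~$\Leftrightarrow$~(c).

The element of $T$ with entries $1$ on $J$ and $\lambda$ off $J$ acts on $U_J$ as the scalar $\lambda$. Thus $Y$ is a cone. It contains the origin and its vanishing ideal is homogeneous, so its tangent space at the origin is cut out by the linear forms that vanish on $Y$. The space of these forms is $T$-stable. Since the characters $t_b/t_a$ are distinct, it is spanned by the coordinates $x_{ab}$ that it contains. The tangent space is therefore $L_J$, which gives (a)~$\Leftrightarrow$~(b).

If $X$ is smooth, then (a) holds for all $J$. If (c) holds for all $J$, then $X$ has an open cover by vector spaces, so it is smooth.
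\end{proof}

The next lemma is \cite[Thm.~1.4]{BW}; see also \cite[Lemma~3.11]{KW}. A standard fixed point argument proves it.

\begin{Lemma}\label{lem:initial}
In the setting of Theorem~\ref{thm:main}, $\M=\{y[k]:y\in[u,v]\}$.
\end{Lemma}

\begin{proof}
We have $J\in\M$ if and only if the fiber of $\pi_k\colon X_u^v\to\Gkn$ over $A_J$ is nonempty. This fiber is projective and $T$-stable. By the Borel fixed point theorem, it is nonempty if and only if it contains a $T$-fixed point, that is, the flag of some $y\in[u,v]$ with $y[k]=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)$]
The exchange pairs for $J$ correspond bijectively to the neighbors of $J$ in $\JG(\M)$. By Theorem~\ref{thm:kls} and Lemma~\ref{lem:initial}, each of (2), (3), and (4) says that every $J\in\M$ has exactly $\dim\Pi$ exchange pairs. By Lemma~\ref{lem:chart}, this is equivalent to (1).
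\end{proof}

\section{Double Exchanges and Products of Grassmannians}\label{sec:exchange}

The following lemma is the heart of the proof.

\begin{Lemma}\label{lem:double}
Suppose $X$ is smooth, and let $J\in\M(X)$. Let $(a,b)$ and $(c,d)$ be exchange pairs for $J$ with $a\ne c$ and $b\ne d$.
\begin{enumerate}
\item[(i)] The set $J-a-c+b+d$ lies in $\M(X)$.
\item[(ii)] If $(c,b)$ is also an exchange pair for $J$, then so is $(a,d)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $J=Sac$, where $S=J\setminus\{a,c\}$.

(i) The span of $e_a+e_b$, $e_c+e_d$, and the $e_i$ with $i\in S$ is a point of $L_J$. By Lemma~\ref{lem:chart} it lies in $X$. At this point $\Delta_{Sbd}=\pm1$, so $Sbd\in\M(X)$.

(ii) By hypothesis, $Sab=J-c+b$ lies in $\M(X)$. Since $Sac$ and $Sbd$ lie in $\M(X)$, both $(b,c)$ and $(a,d)$ are exchange pairs for $Sab$. Applying (i) to $Sab$ and these two pairs gives $Scd\in\M(X)$, and $Scd=J-a+d$.
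\end{proof}

In Example~\ref{ex:cone}, the exchanges $(1,2)$ and $(3,4)$ at $J=13$ combine to give the basis $24$. At the adjacent basis $12$, the exchanges $(2,3)$ and $(1,4)$ would combine to give the nonbasis $34$. This failure detects the singular point $A_{12}$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix $J\in\M(X)$, and let $G$ be the bipartite graph on $[n]$ whose edges are the exchange pairs for $J$. (In matroid theory, $G$ is called the fundamental graph of $J$.) By Lemma~\ref{lem:double}(ii), the ends of any three-edge path in $G$ are adjacent. A shortest path from a given $a\in J$ to a given $b\notin J$ has odd length, so it must be a single edge. Hence $(a,b)$ is an exchange pair if and only if $a$ and $b$ lie in the same component of $G$.

Let $B_1,\dots,B_q$ be the components, put $k_i=|J\cap B_i|$, and define $P$ by \eqref{eq:P}. Lemma~\ref{lem:chart} and \eqref{eq:Pchart} give
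\[
X\cap U_J=L_J=P\cap U_J.
\]
Both $X$ and $P$ are closed and irreducible, so taking closures gives $X=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Leftrightarrow(7)$]
If $\Pi$ is smooth, then $\Pi=P$ as in Theorem~\ref{thm:product}, so $\M=\M(P)=\U$. Conversely, suppose $\M=\U$, and let $P$ be the corresponding product. Then $P\subseteq\Pi$ by Theorem~\ref{thm:kls}. The exchange pairs for any $J\in\U$ are the pairs $(a,b)$ with $a\in J$ and $b\notin J$ in a common block, so $L_J=P\cap U_J\subseteq\Pi$. Thus Lemma~\ref{lem:chart}(c) holds for every $J$, and $\Pi$ is smooth.
\end{proof}

\section{Spirographs and Crossed Alignments}\label{sec:spiro}

It remains to express (7) in terms of chord diagrams. The next lemma is a special case of the decomposition of positroids found by Ardila, Rinc\'on, and Williams \cite[Sect.~7]{ARW}. We include a direct proof.

\begin{Lemma}\label{lem:uniform}
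Let $\U$ be as in \eqref{eq:U} and \eqref{eq:normal}. Then $\U$ is a positroid if and only if $B_1\sqcup\dots\sqcup B_q$ is noncrossing. In that case, its decorated permutation rotates each $B_i$ by $k_i$.
\end{Lemma}

\begin{proof}
Suppose $a<b<c<d$, with $a,c$ in one block and $b,d$ in another. By \eqref{eq:normal}, there is a basis $Sab$ with $S$ disjoint from $\{a,b,c,d\}$. Then $Scd$ is a basis and $Sac$ is not. If a matrix with nonnegative maximal minors had matroid $\U$, the Pl\"ucker relation
\[
\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc}
\]
would equate zero with a positive number. So $\U$ is not a positroid.

Now suppose the partition is noncrossing, and number the blocks by increasing minima. For $i<j$, no element of $B_i$ lies between two elements of $B_j$. Build a matrix whose $i$th group of $k_i$ rows has entries $1,b,\dots,b^{k_i-1}$ in each column $b\in B_i$ and zeros elsewhere. For $I\notin\U$, the minor $\Delta_I$ vanishes. For $I\in\U$, it is a product of positive Vandermonde determinants times the sign of the permutation that sorts $I$ by block. That permutation has $\sum_{b\in I}\nu(b)$ inversions, where
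\[
\nu(b)=\sum_{j>i,\ \max B_j<b}k_j\qquad\text{for }b\in B_i.
\]
Multiplying each column $b$ by $(-1)^{\nu(b)}$ shows that $\U$ is a positroid.

By Theorem~\ref{thm:post}, $I_r$ consists of the first $k_i$ elements of each $B_i$ in the order $<_r$. Let $r\in B_i$. If $|B_i|>1$, passing from $I_r$ to $I_{r+1}$ replaces $r$ with the element $k_i$ steps further around $B_i$, so this element is $w(r)$. If $B_i=\{r\}$, then $I_{r+1}=I_r$, so $r$ is fixed. It is clockwise exactly when $r\in I_r$, that is, when $k_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(6)\Leftrightarrow(7)$]
Lemma~\ref{lem:uniform} gives $(7)\Rightarrow(6)$. Conversely, suppose $w$ rotates each block $B_i$ of a noncrossing partition by $k_i$. By the same lemma, the matroid $\U$ with these data is a positroid with decorated permutation $w$. Hence $\M=\U$ by Theorem~\ref{thm:post}.
\end{proof}

The last equivalence already has a short proof in \cite[Sect.~7]{BW}. We follow that argument, arranged as an induction so that it needs no matroid decomposition.

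\begin{proof}[Proof of Theorem~\ref{thm:main}, $(5)\Leftrightarrow(6)$]
Assume (6). Arcs from different blocks do not meet, so a crossed alignment would lie in a single block $B$ and contain no loop. We would then have distinct elements $p,w(p),w(s),s$ of $B$ in clockwise order. The clockwise walk around $B$ from $s$ to $w(s)$ strictly contains the one from $p$ to $w(p)$. This is impossible because $w$ rotates $B$, so (5) holds.

Now assume (5). We prove (6) by induction on $n$, the case $n=1$ being clear. Both conditions depend only on the cyclic order of the ground set. If $w$ preserves a nonempty proper cyclic interval, it also preserves the complementary one. By induction, each of the two has a noncrossing partition into rotated blocks, and together these form a noncrossing partition of $[n]$.

So suppose $n\ge2$ and $w$ preserves no such interval. In particular, $w$ has no fixed point. Let $m_i\in[n-1]$ be the clockwise distance from $i$ to $w(i)$. If the $m_i$ are all equal, then $w$ rotates $[n]$ and we are done. Otherwise, after turning the circle, we may assume $m_1<m_2$. Put $\alpha=1+m_1$ and $\beta=2+m_2$, and read $n+1$ as another name for $1$. Then
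\[
w(1)=\alpha,\qquad w(2)=\beta,\qquad 2\le\alpha<\alpha+1<\beta\le n+1,
\]
so the arcs $1\mapsto\alpha$ and $2\mapsto\beta$ cross. The interval $K=\{\alpha+1,\dots,\beta-1\}$ is nonempty and proper, so some $j\notin K$ has $w(j)\in K$. Since $\alpha,\beta\notin K$, we have $j\ne1,2$. Two cases remain.
\begin{itemize}
\item If $j\le\alpha$, then $2<j\le\alpha<w(j)<\beta$. The arcs $j\mapsto w(j)$ and $2\mapsto\beta$ form an alignment crossed by $1\mapsto\alpha$.
\item If $j\ge\beta$, then $2\le\alpha<w(j)<\beta\le j\le n$. The arcs $1\mapsto\alpha$ and $j\mapsto w(j)$ form an alignment crossed by $2\mapsto\beta$.
\end{itemize}
Both cases contradict (5). This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Future Directions}\label{sec:future}

The value of the degree in condition (4) cannot be omitted. The rank $2$ positroid on $[6]$ with nonbases $12$, $34$, and $56$ has a Johnson graph that is regular of degree $6$, while its variety has dimension $5$.

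\begin{Prob}
Which positroids have a regular Johnson graph?
\end{Prob}

The dilation used in Lemma~\ref{lem:chart} is available in every cominuscule flag variety.

\begin{Prob}
Does an analog of Lemma~\ref{lem:double} classify the smooth torus-stable subvarieties of the other cominuscule flag varieties?
\end{Prob}

\end{document}
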